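\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\noindent\textbf{Proof:}\ }

\title{Short proofs of Kogan's bounds on large induced forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $a(G)$ for the largest order of an induced forest in a graph $G$. We give short, self-contained proofs of two theorems of Kogan.
\begin{enumerate}
\item If $G$ has $n$ vertices, maximum degree $\Delta>0$ and clique number $\omega$, then
\[
a(G)\ge \frac{6n}{2\Delta+\omega+2}.
\]
The proof applies a single exchange to an arbitrary largest induced forest, and it treats all values of $\omega$ together.
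\item If $G=(V,E)$ is triangle-free, then
\[
a(G)\ge \sum_{v\in V}\min\left(1,\frac{3}{d(v)+2}\right).
\]
We deduce this from the first bound.
\end{enumerate}
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A set $S$ of vertices of a graph $G=(V,E)$ is \emph{acyclic} if $G[S]$ has no cycle, and $a(G)$ is the size of a largest acyclic set. The degree of a vertex $v$ is written $d(v)$.

The basic lower bound is due to Alon, Kahn and Seymour \cite{AKS}.

\begin{thm}\label{aks}
Every graph $G=(V,E)$ satisfies $a(G)\ge\sum_{v\in V}\min\left(1,\frac{2}{d(v)+1}\right)$.
\end{thm}

Complete graphs attain this bound, so it is natural to look for an improvement when large cliques are excluded. Alon, Mubayi and Thomas \cite{AMT} found one for sparse triangle-free graphs.

\begin{thm}\label{amt}
Every triangle-free graph $G$ with $n$ vertices and $m$ edges satisfies $a(G)\ge n-\frac m4$.
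\end{thm}

For the independence number $\alpha(G)$, Fajtlowicz \cite{Faj} gave a bound that covers every clique number.

\begin{thm}\label{faj}
Every graph $G$ with $n$ vertices, maximum degree $\Delta$ and clique number $\omega$ satisfies $\alpha(G)\ge\frac{2n}{\Delta+\omega+1}$.
\end{thm}

The main subject of this article is its counterpart for forests, proved by Kogan \cite[Theorem 1.11]{Kog}.

\begin{thm}\label{main}
Every graph $G$ with $n$ vertices, maximum degree $\Delta>0$ and clique number $\omega$ satisfies
\[
a(G)\ge\frac{6n}{2\Delta+\omega+2}.
\]
\end{thm}

The proof in \cite{Kog} consists of three separate arguments. For $\omega=2$ it is an induction that rests on Theorem~\ref{amt}. For $\omega=3$ it passes to a regular graph, selects a forest by five successive extremal conditions, and goes through the trees on at most seven vertices case by case. For $\omega\ge4$ it analyzes exchanges in an extremal union of short paths. We know of no other proof.

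In Section~\ref{secmain} we prove Theorem~\ref{main} by one argument, which uses no earlier result and no extremal condition other than the size of the forest. Its outline is that of the standard proof of Theorem~\ref{faj}, as adapted to forests in \cite{Kog}: count the edges leaving the forest, and show by an exchange that the outside vertices with few neighbors in it form cliques. Versions of our exchange appear in \cite[Section 3, Observation 2, and Appendix B, Claims 1 and 2]{Kog}.

The new point is the treatment of the isolated vertices of the forest. For $\omega\le3$ the plain count falls short at these vertices, and the case analysis in \cite{Kog} serves to recover the loss from the other trees. We instead leave one edge at each isolated vertex out of the count. These edges are pendant after the exchange, so the exchange still works, and the required inequality then holds for each tree separately.

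In Section~\ref{sectf} we use Theorem~\ref{main} to shorten the proof of Kogan's second result \cite[Theorem 1.8 and Corollary 1.9]{Kog}.

\begin{thm}\label{tf}
Every triangle-free graph $G=(V,E)$ satisfies
\[
a(G)\ge\sum_{v\in V}\min\left(1,\frac{3}{d(v)+2}\right).
\]
\end{thm}

\begin{cor}\label{tfcor}
Every triangle-free graph $G$ with $n$ vertices and average degree $d\ge2$ satisfies $a(G)\ge\frac{3n}{d+2}$.
\end{cor}

The idea of deleting the neighbors of maximum degree of a well-chosen vertex is taken from \cite{Kog}. Unlike the proof there, our proof of Theorem~\ref{tf} does not need Theorem~\ref{amt}, which we use only for the corollary.

Kogan also notes that for $\omega\ge4$ the forest in Theorem~\ref{main} can be taken to be \emph{linear}, that is, a disjoint union of paths. Appendix~\ref{app} has a short proof of this. For a version of Theorem~\ref{aks} for linear forests, see Joret and Petit \cite{JP}.

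\section{Graphs with clique number $\omega$}\label{secmain}

\noindent\textbf{Proof of Theorem \ref{main}:}
Since $\Delta>0$, we have $\omega\ge2$. Let $S$ be a largest acyclic set. By a \emph{tree} we mean a component of $G[S]$.

For each isolated vertex $z$ of $G[S]$ that has a neighbor in $G$, \emph{mark} one edge of $G$ at $z$. A \emph{contact} of a vertex $v\in V\setminus S$ is a vertex of $S$ joined to $v$ by an unmarked edge. As $S\cup\{v\}$ is not acyclic, $v$ has two neighbors in the same tree. They are not isolated in $G[S]$, so both are contacts of $v$.

Let $B$ be the set of vertices of $V\setminus S$ with exactly two contacts. Thus the two contacts of a vertex of $B$ lie in the same tree. For $s\in S$, let $c(s)$ be the number of vertices that have $s$ as a contact, and let $B(s)$ be the set of those that belong to $B$. Every vertex outside $S\cup B$ has at least three contacts, so $3(n-|S|)\le\sum_{s\in S}c(s)+|B|$. Since $2|B|=\sum_{s\in S}|B(s)|$, this says that
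\begin{equation}\label{count}
6(n-|S|)\le\sum_{s\in S}\bigl(2c(s)+|B(s)|\bigr).
\end{equation}
Three observations bound the right-hand side.

\head{Observation 1:} Let $s$ be a vertex of a tree $T$, let $u,v\in B(s)$ be distinct, and let $u',v'$ be their other contacts. Then $u$ and $v$ are adjacent, and $u',v'$ lie in the same component of $T-s$.
\pf The set $S'=(S\setminus\{s\})\cup\{u,v\}$ is larger than $S$, so $G[S']$ contains a cycle $C$. An isolated vertex of $G[S]$ is a contact of neither $u$ nor $v$, so in $G[S']$ it meets at most one edge, its marked edge. Hence $C$ has no marked edge, and the only edges at $u$ or $v$ that it can use are $u'u$, $uv$ and $vv'$. As $C$ passes through $u$ or $v$, it uses all three. The rest of $C$ is a path from $u'$ to $v'$ in $T-s$, possibly a single vertex. \qed

\head{Observation 2:} Every $s\in S$ satisfies $|B(s)|\le\omega-1$. If the tree $T$ containing $s$ is a star with center $s$, then $|B(s)|\le\omega-2$.
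\pf By Observation 1, $B(s)\cup\{s\}$ is a clique. Suppose that $T$ is a star with center $s$ and that $B(s)\neq\emptyset$. The components of $T-s$ are single vertices, so by Observation 1 all vertices of $B(s)$ have the same second contact $s'$. Then $B(s)\cup\{s,s'\}$ is a clique. \qed

\head{Observation 3:} If $T$ is a tree with $t$ vertices, then
\[
\sum_{s\in T}\bigl(2c(s)+|B(s)|\bigr)\le(2\Delta+\omega-4)\,t .
\]
\pf Suppose that $T$ is a single vertex $s$. Then $B(s)=\emptyset$. Also $c(s)\le\Delta-1$, because $s$ has a marked edge or no edge at all. The inequality follows from $\omega\ge2$.

Now let $t\ge2$. Since $T$ has $t-1$ edges, $\sum_{s\in T}2c(s)\le2\Delta t-4(t-1)$. So it is enough to show that
\[
\sum_{s\in T}|B(s)|\le\omega t-4 .
\]
By Observation 2, this sum is at most $(\omega-1)t$, which suffices for $t\ge4$. For $t=3$ the tree is a star with one center, and for $t=2$ it is a star with two centers. Observation 2 then gives the bounds $3\omega-4$ and $2\omega-4$, respectively. \qed

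\medskip
Summing Observation 3 over all trees and using \eqref{count}, we obtain
\[
6(n-|S|)\le(2\Delta+\omega-4)|S|,
\]
that is, $6n\le(2\Delta+\omega+2)|S|$. \qed

\medskip
\noindent\textbf{Remark:} We used only that $S$ cannot be enlarged by adding one vertex or by replacing one vertex with two. Repeating these two steps as long as possible therefore finds a forest of the stated size in polynomial time.

\section{Triangle-free graphs}\label{sectf}

This section contains the proofs of Theorem~\ref{tf} and Corollary~\ref{tfcor}. Put $f(d)=\min\left(1,\frac3{d+2}\right)$, and let $F(G)$ be the sum of $f$ over the degrees of $G$. One estimate on $f$ is needed.

\begin{lem}\label{gain}
Let $\Delta\ge3$ and $\varepsilon=\frac{3}{(\Delta+1)(\Delta+2)}$, so that $f(\Delta)=(\Delta+1)\varepsilon$. For integers $0\le q<d\le\Delta$,
\[
f(d-q)-f(d)\ge q\varepsilon+\frac{2\varepsilon}{\Delta}\left(q(\Delta-d)+\binom q2\right).
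\]
\end{lem}
\pf For $j\ge2$ let $\varepsilon_j=f(j-1)-f(j)=\frac3{(j+1)(j+2)}$. This sequence is convex, with $\varepsilon_\Delta=\varepsilon$ and $\varepsilon_{\Delta-1}-\varepsilon_\Delta=\frac{2\varepsilon}\Delta$. Hence $\varepsilon_j\ge\varepsilon+\frac{2\varepsilon}\Delta(\Delta-j)$ for $2\le j\le\Delta$. Sum this over $d-q<j\le d$. \qed

\head{Proof of Theorem \ref{tf}:}
Suppose that $G$ is a triangle-free graph with $a(G)<F(G)$ and with as few vertices as possible. Then $G$ is connected. Its minimum degree is at least $2$, since a vertex $v$ of degree at most $1$ would give $a(G)\ge a(G-v)+1\ge F(G-v)+1\ge F(G)$. By Theorem~\ref{main} with $\omega=2$, the graph $G$ is not regular. Thus its maximum degree $\Delta$ is at least $3$.

Call a vertex \emph{heavy} if its degree is $\Delta$, and \emph{light} otherwise. Let $\varepsilon$ be as in Lemma~\ref{gain}. There are two cases.

\head{Case 1: some vertex has at most one light neighbor.}
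Among such vertices choose $v$ of least degree $d$. If $\Delta=3$, then by connectivity some vertex of degree $2$ has a heavy neighbor, and so $d=2$. Hence $d=3$ implies $\Delta\ge4$.

Let $X$ consist of $d-1$ heavy neighbors of $v$, let $u$ be the remaining neighbor, and put $H=G-(X\cup\{v\})$. Adding $v$ to an acyclic set of $H$ creates no cycle, so $a(G)\ge a(H)+1\ge F(H)+1$.

No vertex is isolated in $H$. Indeed, $u$ has no neighbor in $X$, as $G$ is triangle-free, so it loses only one neighbor. Any other isolated vertex would have all its neighbors in $X$. It would then have no light neighbor and degree less than $d$, contrary to the choice of $v$.

Since $X$ is independent, exactly $(d-1)(\Delta-1)+1$ edges join $X\cup\{v\}$ to $H$. By Lemma~\ref{gain}, the $f$-value of each vertex of $H$ grows by at least $\varepsilon$ for each edge it loses. Therefore
\begin{align*}
F(H)+1-F(G)&\ge 1-f(d)-(d-1)(\Delta+1)\varepsilon+\bigl((d-1)(\Delta-1)+1\bigr)\varepsilon\\
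&=\frac{d-1}{d+2}-(2d-3)\varepsilon .
\end{align*}
If $d\ne3$, then $\varepsilon\le\frac3{(d+1)(d+2)}$ shows that this is at least $\frac{(d-2)(d-4)}{(d+1)(d+2)}\ge0$. If $d=3$, then $\varepsilon\le\frac1{10}$, and it is at least $\frac25-\frac3{10}>0$. So $a(G)\ge F(G)$, a contradiction.

\head{Case 2: every vertex has at least two light neighbors.}
Choose a vertex $v$ with the largest number $t$ of heavy neighbors, so that $1\le t\le\Delta-2$. Let $X$ be the set of these neighbors and put $H=G-X$. Every vertex keeps its light neighbors, so none is isolated in $H$.

Since $X$ is independent, exactly $t\Delta$ edges join $X$ to $H$. By the choice of $t$, at least $t(\Delta-t)$ of them end at light vertices. Moreover, $v$ loses $t$ edges. Summing Lemma~\ref{gain} over the vertices of $H$ gives
\[
F(H)-F(G)\ge-t(\Delta+1)\varepsilon+t\Delta\varepsilon+\frac{2\varepsilon}\Delta\left(t(\Delta-t)+\binom t2\right)=\frac{t\varepsilon}\Delta(\Delta-t-1)\ge0 .
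\]
So $a(G)\ge a(H)\ge F(H)\ge F(G)$, again a contradiction. \qed

\head{Proof of Corollary \ref{tfcor}:}
For $2\le d\le4$, Theorem~\ref{amt} gives $a(G)\ge n\left(1-\frac d8\right)\ge\frac{3n}{d+2}$, as in \cite{Kog}. For $d>4$, let $\ell$ be the tangent line to the convex function $\frac3{x+2}$ at $x=d$. It is decreasing and $\ell(0)=\frac{6(d+1)}{(d+2)^2}<1$, so $\ell(x)\le f(x)$ for all $x\ge0$. By Theorem~\ref{tf}, $a(G)\ge\sum_{v\in V}\ell(d(v))=n\ell(d)=\frac{3n}{d+2}$. \qed

\appendix
\section{Linear forests}\label{app}

Here we prove the supplement to Theorem~\ref{main} mentioned in the introduction. It is not used above.

\begin{thm}\label{linear}
A graph $G=(V,E)$ with $n$ vertices, maximum degree $\Delta$ and clique number $\omega\ge4$ has an induced linear forest with at least $\frac{6n}{2\Delta+\omega+2}$ vertices.
\end{thm}

We use the objective function of \cite[Theorem 4.1]{Kog}. That theorem also limits the paths to four edges each. We do not reprove this extra restriction, and dropping it removes the case analysis.

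\medskip
\pf Among the sets inducing a linear forest, choose $S$ to maximize $\varphi(S)=3|S|-e(S)$, where $e(S)$ is the number of edges of $G[S]$.

\head{Observation 1:} If $v\in V\setminus S$ has at most two neighbors in $S$, then it has exactly two, and they are the ends of one component of $G[S]$.
\pf As long as $v$ has a neighbor of degree $2$ in the current forest, delete that neighbor. Each deletion lowers $\varphi$ by $1$. Suppose that $j$ neighbors are deleted and $k$ remain, and now add $v$. In total $\varphi$ rises by $3-j-k\ge1$, so the new set does not induce a linear forest. It induces a graph of maximum degree at most $2$, which must therefore have a cycle through $v$. Hence $k=2$, $j=0$, and the two neighbors are the ends of one component. \qed

\medskip
For a component $P$ of $G[S]$, let $B(P)$ be the set of vertices of $V\setminus S$ that have exactly two neighbors in $S$, these being the ends of $P$.

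\head{Observation 2:} If $P$ has $t$ vertices, then $2|B(P)|\le\omega t-4$.
\pf For $t=1$ we have $B(P)=\emptyset$ and $\omega\ge4$. Let $t\ge2$. If two vertices of $B(P)$ were nonadjacent, substituting them for the ends of $P$ would give an induced linear forest of the same order with fewer edges. So $B(P)$ is a clique, and it remains one when an end of $P$ is added. For $t\ge3$ this gives $2|B(P)|\le2\omega-2\le\omega t-4$. For $t=2$ both ends can be added, so $2|B(P)|\le2\omega-4$. \qed

\medskip
At most $\Delta|P|-2(|P|-1)$ edges leave a component $P$. By the two observations,
\[
6(n-|S|)\le\sum_P\bigl(2\Delta|P|-4(|P|-1)+2|B(P)|\bigr)\le(2\Delta+\omega-4)|S| ,
\]
which is the required bound. \qed

\medskip
The hypothesis $\omega\ge4$ cannot be dropped. An induced linear forest in $K_{3,3}$ has at most three vertices. So the statement fails for $K_{3,3}$, where $\omega=2$, and for the disjoint union of a triangle and two copies of $K_{3,3}$, where $\omega=3$.

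\end{document}
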